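\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,textheight=24cm,textwidth=15.5cm,centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Roman{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Spc}{\underline{\smash{\mathrm{Spc}}}}
\newcommand{\Alg}{\underline{\smash{\mathrm{Alg}}}}
\newcommand{\Setcat}{\underline{\mathrm{Set}}}
\newcommand{\Lcat}{\underline{\mathrm{L}}}
\newcommand{\Is}{\mathsf{I}}
\newcommand{\Js}{\mathsf{J}}
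\newcommand{\id}{\mathrm{id}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{Algebras over Global Operads without Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrero proved that the algebras over any operad in orthogonal spaces inherit the positive global model structure, and he determined which morphisms of operads induce Quillen equivalences. We give short proofs of both theorems in full generality. They use a multiplicative mapping cylinder, a multiplicative mapping telescope and a bar construction, and they never analyze a pushout of algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Operads go back to May's work on iterated loop spaces \cite{May}. To do homotopy theory with the algebras over an operad one wants a model structure on them, and one wants to know when a change of operad leaves this homotopy theory unchanged. General answers were given by Spitzweck \cite{Spi}, Berger and Moerdijk \cite{BM}, and Pavlov and Scholbach \cite{PS}, among others.

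This article is about these two problems in unstable global homotopy theory, where all compact Lie groups act at once. The model is Schwede's category $\Spc$ of orthogonal spaces, with the box product $\boxtimes$ and the positive global model structure \cite{Sch}. Schwede constructed the model structure for commutative monoids, and Barrero \cite{Bar} solved both problems for arbitrary operads. His first theorem is the following.

\begin{thmintro}[Theorem~\ref{thmmodel}]
\label{intromodel}
For every operad $\Op$ in $(\Spc,\boxtimes)$, the category $\Alg(\Op)$ has a cofibrantly generated model structure whose weak equivalences and fibrations are the morphisms that are so in the positive global model structure on $\Spc$. Each of its cofibrations is an $h$-cofibration of orthogonal spaces.
\end{thmintro}

The proof in \cite{Bar} filters pushouts of algebras, following Elmendorf and Mandell \cite{EM} and Sagave and Schlichtkrull \cite{SaS}. It then studies the $\Sigma_n$-equivariant pushout powers of each type of generating cofibration and generating acyclic cofibration.

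We use two lifting arguments instead, and neither involves $\Sigma_n$-equivariant homotopy theory. First, every morphism of algebras factors through an algebra of paths in its mapping cylinder, and a lift against this factorization is exactly a retraction witnessing the homotopy extension property. This gives the last claim of the theorem and the smallness needed for the transfer. Second, the formula
\[QX(V)=\tel_n X(V\oplus V^{\otimes 2}\oplus\dots\oplus V^{\otimes n})\]
defines a lax symmetric monoidal fibrant replacement, so Quillen's path object argument applies.

Barrero's second theorem concerns change of operad.

\begin{thmintro}[Theorem~\ref{thmquillen}]
\label{introquillen}
A morphism $g\colon\Op\to\Pop$ of operads in $(\Spc,\boxtimes)$ induces a Quillen equivalence $(g_!,g^*)$ between $\Alg(\Op)$ and $\Alg(\Pop)$ if and only if $g_n\colon\Op_n\to\Pop_n$ is a $\Sigma_n$-global equivalence for all $n\geqslant0$.
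\end{thmintro}

In \cite{Bar} this is proved by a transfinite induction over cell algebras. The induction treats all arities of the enveloping operad together, and each step is a further induction along the filtration. We write down a homotopy inverse to $g^*$ as a bar construction, which leaves only free algebras to consider. For these, both directions of the theorem follow from one fiber bundle (Proposition~\ref{proporbits}).

Several of our ideas have earlier sources. The path object argument is due to Quillen \cite{Qui}. It was applied to operads in \cite{BM}, and by Lenz \cite{Len} to a cartesian model of global homotopy theory for finite groups. Closest to our functor $Q$ is Kro's symmetric monoidal fibrant replacement of orthogonal spectra \cite{Kro}, a telescope over the multiples of $V$ in which stages are multiplied by taking their maximum. We replace multiples by tensor powers, because those contain every irreducible representation when $V$ is faithful. Making a mapping cylinder multiplicative through a monoid structure on the interval is an old device \cite[Appendix]{May}, although we do not know a source for its use in Proposition~\ref{prophcof}. Changing operads by a bar construction is May's method \cite{May}, and building a cofibrant replacement into each step of such a resolution is an idea found in work of Blumberg and Riehl \cite{BR}. Finally, the statements of Section~\ref{sectionG} are variants of results in \cite{Sch} and \cite{Bar}; see \cite{SchS} and \cite{BL} for more on $G$-global homotopy theory. We prove them directly, and no result of \cite{Bar} is assumed.

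\subsection{Structure of this paper}

Section~\ref{sectionbackground} states the standard results that we use. Section~\ref{sectionG} treats $G$-global equivalences, and Section~\ref{sectionmain} proves the two theorems. From Section~\ref{sectionG}, the proof of Theorem~\ref{intromodel} needs only Lemmas~\ref{lemmtest} and~\ref{lemmenlarge}, with $G$ trivial.

\subsection{Notation and conventions}

Spaces are compactly generated and weak Hausdorff. The letters $G$, $H$ and $K$ denote compact Lie groups, subgroups are closed, and homomorphisms are continuous. Representations are real, orthogonal and finite-dimensional, and embeddings between them are equivariant linear isometric embeddings. We write $U-V$ for the orthogonal complement of $V$ in $U$. Right actions are converted to left actions by inversion.

\section{Background}
\label{sectionbackground}

\subsection{Unstable global homotopy theory}

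Let $\Lcat$ be the topological category of finite-dimensional inner product spaces and linear isometric embeddings. An \emph{orthogonal space} is a continuous functor from $\Lcat$ to spaces. The box product is the Day convolution for $\oplus$, with unit the one-point orthogonal space $\ast$. Thus a morphism $X\boxtimes Y\to Z$ is a natural family of maps $X(V)\times Y(W)\to Z(V\oplus W)$. We put $L_V=\Lcat(V,-)$, so that $L_V\boxtimes L_W\cong L_{V\oplus W}$. For a $G$-representation $V$, the quotient $L_{G,V}=L_V/G$ represents the functor $X\mapsto X(V)^G$.

The mapping cylinder of $f\colon A\to B$ is $M_f=(A\times[0,1])\cup_{A\times\{1\}}B$. We call $f$ an \emph{$h$-cofibration} if the canonical morphism $M_f\to B\times[0,1]$ has a retraction. Global equivalences are recalled in Definition~\ref{defiequiv}. They are the weak equivalences of the \emph{positive global model structure} \cite[1.2.23]{Sch}, which has the following properties.
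\begin{enumerate}[(M1)]
\item It is topological and cofibrantly generated. The set $\Is$ of generating cofibrations consists of the morphisms $L_{G,V}\times(\partial D^l\to D^l)$ with $V$ nonzero and faithful. There is a set $\Js$ of generating acyclic cofibrations whose sources are finite colimits of objects $L_{G,V}\times C$ with $C$ compact.
\item An orthogonal space $X$ is fibrant if $X(V)^G\to X(W)^G$ is a weak equivalence for every embedding of $G$-representations $V\to W$ with $V$ nonzero and faithful.
\end{enumerate}

Fixed points of a compact Lie group commute with mapping telescopes, geometric realizations, and transfinite compositions of closed embeddings \cite[Proposition~B.1]{Sch}. An $h$-cofibration is levelwise a closed embedding \cite[Appendix~A]{Sch}, and compact spaces are finite relative to closed embeddings \cite[Proposition~2.4.2]{Hov}. It follows that the objects $L_{G,V}\times C$, and hence the sources of $\Is$ and $\Js$, are small relative to $h$-cofibrations.

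We also use three facts about representations.
\begin{enumerate}[(R1)]
\item Every representation of a subgroup of $K$ embeds into the restriction of a $K$-representation \cite[III.4.5]{BtD}.
\item If $V$ is faithful, then every irreducible representation embeds into $V^{\otimes k}$ for some $k\geqslant0$. This is \cite[III.4.4]{BtD} applied to the self-conjugate representation $V\otimes\mathbb{C}$.
\item If $W\oplus A$ embeds into $U$, then $W$ embeds into the kernel of any equivariant linear map $U\to A$. To see this, count multiplicities.
\end{enumerate}

\subsection{Operads}

For an operad $\Op$ in $(\Spc,\boxtimes)$, the free algebra on $X$ is
\[F_\Op X=\coprod_{n\geqslant0}\Op_n\boxtimes_{\Sigma_n}X^{\boxtimes n}.\]
The category $\Alg(\Op)$ is complete and cocomplete, and the forgetful functor preserves limits and filtered colimits \cite[Section~3.3]{Fre}. We call a morphism of algebras a weak equivalence or a fibration if its underlying morphism is one. A morphism of operads $g\colon\Op\to\Pop$ gives a restriction functor $g^*$ with a left adjoint $g_!$. There is a natural isomorphism $g_!F_\Op\cong F_\Pop$, under which the unit at $F_\Op X$ becomes $\coprod_n g_n\boxtimes_{\Sigma_n}X^{\boxtimes n}$.

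The usual transfer principle reads as follows.

\begin{lemm}[{\cite[Lemma~2.3]{SchSh}}]
\label{lemmtransfer}
Suppose that the sources of $F_\Op\Is$ and of $F_\Op\Js$ are small with respect to the relative $F_\Op\Is$-cell complexes and the relative $F_\Op\Js$-cell complexes respectively. Suppose also that every relative $F_\Op\Js$-cell complex is a weak equivalence. Then the weak equivalences and fibrations of algebras belong to a model structure, cofibrantly generated by $F_\Op\Is$ and $F_\Op\Js$.
\end{lemm}

The next lemma supplies the algebra structures on our constructions. Diagram categories carry the objectwise box product.

\begin{lemm}
\label{lemmlax}
Let $\mathcal{D}$ be a small category, $R\colon\Fun(\mathcal{D},\Spc)\to\Spc$ a lax symmetric monoidal functor, and $\varepsilon\colon X\to R(\const X)$ a monoidal natural transformation. Then $R$ lifts to a functor $\Fun(\mathcal{D},\Alg(\Op))\to\Alg(\Op)$, compatibly with restriction along morphisms of operads. A monoidal transformation $\tau\colon R\to R'$ with $\tau\varepsilon=\varepsilon'$ lifts as well.
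\end{lemm}
\begin{proof}
A diagram $A$ of $\Op$-algebras is an algebra over $\const\Op$. So $RA$ is an algebra over the operad $R(\const\Op)$, and we restrict along $\varepsilon\colon\Op\to R(\const\Op)$. This procedure is natural in all the data.
\end{proof}

For example, the paths $A^{[0,1]}$ in an algebra form an algebra, for which the evaluations and the inclusion of constant paths are morphisms of algebras. Likewise, since geometric realization of spaces preserves finite products, the levelwise realization $|A_\bullet|$ of a simplicial algebra is an algebra.

\subsection{Simplicial sets}

A \emph{lifting problem} for a map of spaces $f\colon X\to Y$ is a pair of maps $a\colon\partial\Delta^l\to X$ and $b\colon\Delta^l\to Y$ with $fa=b|_{\partial\Delta^l}$. We call it \emph{solvable} if $a$ has an extension $\lambda\colon\Delta^l\to X$ such that $f\lambda$ is homotopic to $b$ relative to $\partial\Delta^l$. The same terms apply to simplicial sets.
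\begin{enumerate}[(S1)]
\item A map of Kan complexes is a weak equivalence if and only if all its lifting problems are solvable \cite[Proposition~4.1]{DI}.
\item Filtered colimits of simplicial sets preserve finite limits, Kan fibrations and weak equivalences. A map between Kan fibrations over a common base is a weak equivalence if and only if it is one on the fibers over all vertices. The diagonal of a degreewise weak equivalence of bisimplicial sets is a weak equivalence. See \cite{GJ}.
\item For a sequence of spaces $Y_n$ there is a natural weak equivalence $\Sing\tel_nY_n\to\colim_n\Sing Y_n$. Indeed, every singular simplex lies in a finite part of the telescope, and each finite part deformation retracts onto its last space.
\item For simplicial spaces whose degeneracies are closed cofibrations, realization takes degreewise weak equivalences to weak equivalences \cite[Proposition~A.1]{Seg}, \cite[Theorem~2.2]{ERW}. For such a $Y_\bullet$, applying this to $|\Sing Y_q|\to Y_q$ shows that the natural map $\diag\Sing Y_\bullet\to\Sing|Y_\bullet|$ is a weak equivalence.
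\end{enumerate}

\section{\texorpdfstring{$G$}{G}-orthogonal spaces}
\label{sectionG}

A \emph{$G$-orthogonal space} is an orthogonal space $X$ with a continuous $G$-action. For a homomorphism $\alpha\colon H\to G$ and an $H$-representation $V$, we write $X(V)^\alpha$ for the fixed points of the graph of $\alpha$ in the $(H\times G)$-space $X(V)$. The following is the definition used in \cite{Bar}.

\begin{defi}
\label{defiequiv}
A morphism $f$ of $G$-orthogonal spaces is a \emph{$G$-global equivalence} if the following holds for all $H\leqslant K$, all $\alpha\colon H\to G$ and all $K$-representations $V$: every lifting problem for $f(V)^\alpha$ becomes solvable for $f(W)^\alpha$ after composing with some embedding of $K$-representations $V\to W$. For trivial $G$ these are the \emph{global equivalences}.
\end{defi}

A nested sequence $\U=(U_1\subset U_2\subset\cdots)$ of $K$-representations is \emph{exhaustive} if every $K$-representation embeds into some $U_i$. For such a sequence and $\alpha\colon K\to G$ we define the Kan complex
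\[X\at\U^\alpha=\colim_i\Sing X(U_i)^\alpha,\]
written $X\at\U^K$ when $G$ is trivial. Since $\Delta^l$ and $\Delta^l\times\Delta^1$ are finite, (S1) shows that $f\at\U^\alpha$ is a weak equivalence if and only if
\begin{equation}
\label{eqstar}
\text{each lifting problem for $f(U_i)^\alpha$ becomes solvable for $f(U_j)^\alpha$ for some $j\geqslant i$.}
\end{equation}

\begin{lemm}
\label{lemmtest}
Whether $f\at\U^\alpha$ is a weak equivalence does not depend on the exhaustive sequence $\U$. The morphism $f$ is a $G$-global equivalence if and only if $f\at\U^\alpha$ is a weak equivalence for all $K$ and all $\alpha\colon K\to G$.
\end{lemm}
\begin{proof}
Let $H\leqslant K$ and $\alpha\colon H\to G$, and let $\U$ be exhaustive for $K$. Every $K$-representation embeds into some $U_i$. By (R3), every embedding $U_i\to W$ can be followed by an embedding $W\to U_j$ so that the composite is the inclusion. Hence the condition of Definition~\ref{defiequiv} for $(K,H,\alpha)$ is equivalent to \eqref{eqstar}. The case $H=K$ gives the first claim and the ``only if'' part. The ``if'' part follows because $\U$ is exhaustive for $H$, by (R1).
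\end{proof}

In particular, global equivalences have the 2-out-of-6 property and are invariant under homotopy. A coproduct of morphisms is a global equivalence if and only if each summand is.

The next proof is the rotation argument of \cite[Theorem~1.1.10]{Sch}.

\begin{lemm}
\label{lemmenlarge}
Let $\U$ and $\U'$ be exhaustive sequences for $K$, with compatible inclusions $U_i\subset U_i'$. Then $X\at\U^K\to X\at{\U'}^K$ is a weak equivalence for every orthogonal space $X$.
\end{lemm}
\begin{proof}
By (S1) it suffices to solve, at a later stage, a lifting problem $(a,b)$ for $X(U_i)^K\to X(U_i')^K$. Put $C=U_i'-U_i$. For large $j$, (R3) applied to the orthogonal projection $U_j\to U_i'$ gives an embedding $e\colon C\to U_j$ with image orthogonal to $U_i'$. The embeddings
\[\psi_t\colon U_i'=U_i\oplus C\to U_j',\qquad (u,c)\mapsto u+\cos(t)\,c+\sin(t)\,e(c),\qquad 0\leqslant t\leqslant\pi/2,\]
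all agree on $U_i$. Moreover $\psi_0$ is the inclusion, and $\psi_{\pi/2}$ factors through an embedding $\psi\colon U_i'\to U_j$. So $X(\psi)\circ b$ is a solution, with homotopy $X(\psi_t)\circ b$.
\end{proof}

For a $G$-orthogonal space $Z$ and a $G$-representation $V$, let $Z\boxtimes_GL_V$ be the quotient of $Z\boxtimes L_V$ by the diagonal action. The following proposition explains why $\Sigma_n$-global equivalences appear in Theorem~\ref{introquillen}.

\begin{prop}
\label{proporbits}
Let $V$ be a faithful $G$-representation. A morphism $f$ of $G$-orthogonal spaces is a $G$-global equivalence if and only if $f\boxtimes_GL_V$ is a global equivalence.
\end{prop}
\begin{proof}
For a $G$-orthogonal space $Z$ we study the morphism $\pi\colon Z\boxtimes_GL_V\to L_{G,V}$ induced by $Z\to\ast$. Both sides are empty at $U$ if $\dim U<\dim V$, so let $U=W\oplus V$. There is a homeomorphism $\Lcat(W'\oplus V,U)\cong O(U)\times_{O(W)}\Lcat(W',W)$, natural in $W'$. The Yoneda lemma therefore gives
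\[(Z\boxtimes L_V)(U)\cong\int^{W'}\Lcat(W'\oplus V,U)\times Z(W')\cong O(U)\times_{O(W)}Z(W).\]
As $V$ is faithful, $O(W)\times G$ is a subgroup of $O(U)$, and $\pi(U)$ is the projection
\[O(U)\times_{O(W)\times G}Z(W)\longrightarrow O(U)/(O(W)\times G)=:B.\]
In invariant terms, an embedding $\varphi\colon V\to U$ identifies the fiber over $[\varphi]$ with $Z(U-\varphi V)$. This identification is natural in $Z$ and compatible with enlarging $U$.

Now let $U$ be a $K$-representation, and let $C$ be the centralizer of the image of $K$ in $O(U)$. For $b\in B^K$, the orbit map $O(U)\to B$ through $b$ is a submersion, and it is $K$-equivariant for the conjugation action on $O(U)$. Its differential at the identity is thus surjective on $K$-fixed vectors. These are the tangent spaces of $C$ and of the submanifold $B^K$, so the $C$-orbits in $B^K$ are open. An equivariant map to an orbit of a compact Lie group is a fiber bundle. Since $\pi(U)^K$ is $C$-equivariant, it is a Serre fibration.

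If $[\varphi]\in B^K$, then $k\varphi=\varphi\,\alpha(k)$ for a unique homomorphism $\alpha\colon K\to G$. An element $k$ acts on the fiber $Z(U-\varphi V)$ as $(k,\alpha(k))$, so the fiber of $\pi(U)^K$ over $[\varphi]$ is $Z(U-\varphi V)^\alpha$.

Let $\U$ be an exhaustive sequence for $K$. By (S2),
\[(Z\boxtimes_GL_V)\at\U^K\longrightarrow L_{G,V}\at\U^K\]
is a Kan fibration. Its fiber over the vertex given by $\varphi\colon V\to U_j$ is $Z\at{\U-\varphi V}^\alpha$, where $\U-\varphi V=(U_i-\varphi V)_{i\geqslant j}$ is exhaustive by (R3). Every $\alpha\colon K\to G$ arises from some vertex, because $\alpha^*V$ embeds into some $U_j$. The base does not depend on $Z$, so the claim follows from (S2) and Lemma~\ref{lemmtest}.
\end{proof}

We call a simplicial orthogonal space \emph{split} if each degeneracy is the inclusion of a summand of a coproduct.

\begin{lemm}
\label{lemmrealize}
If $X_\bullet$ is split and $U$ is a $K$-representation, then $\diag\Sing X_\bullet(U)^K\to\Sing|X_\bullet|(U)^K$ is a weak equivalence. A degreewise global equivalence between split objects realizes to a global equivalence.
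\end{lemm}
\begin{proof}
The first claim is (S4), since fixed points commute with realization. In the colimit over $\U$ it gives a natural weak equivalence $\diag X_\bullet\at\U^K\to|X_\bullet|\at\U^K$. Now apply (S2) and Lemma~\ref{lemmtest}.
\end{proof}

\section{Main results for operads in \texorpdfstring{$(\Spc,\boxtimes)$}{orthogonal spaces}}
\label{sectionmain}

\subsection{The model structure on algebras}

We begin with the homotopy extension property. Given $x\in X(V)$ and $y\in Y(W)$, we write $xy$ for their image in $(X\boxtimes Y)(V\oplus W)$.

\begin{constr}
\label{constrN}
For $f\colon A\to B$, let $h\colon M_f\to[0,1]$ be the \emph{height}, given by $h(a,s)=s$ and $h(b)=1$. For a second morphism $f'\colon A'\to B'$ we define $M_f\boxtimes M_{f'}\to M_{f\boxtimes f'}$ by
\[(a,s)\cdot(a',s')=(aa',\max(s,s')),\qquad (a,s)\cdot b'=f(a)b',\qquad b\cdot(a',s')=bf'(a'),\qquad b\cdot b'=bb'.\]
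These formulas respect the identifications in the two cylinders, and the resulting pairing is associative and symmetric. Define an orthogonal space $N_f$ by
\[N_f(V)=\{\gamma\colon[0,1]\to M_f(V)\mid h(\gamma(t))\geqslant t\text{ for all }t\}.\]
It gives a factorization of $f$,
\[A\xrightarrow{\ c\ }N_f\xrightarrow{\ p\ }B,\qquad c(a)(t)=(a,t),\qquad p(\gamma)=\gamma(1).\]
The pointwise product of paths makes $f\mapsto N_f$ a lax symmetric monoidal functor on the arrow category. Its unit is the path $t\mapsto(\ast,t)$, and the unit law holds because $\max(t,h(\gamma(t)))=h(\gamma(t))$. Both $c$ and $p$ are monoidal transformations. We apply Lemma~\ref{lemmlax} with $\varepsilon=c\colon X\to N_{\id_X}$. It shows that if $f$ is a morphism of $\Op$-algebras, then $N_f$ is an $\Op$-algebra, and $c$ and $p$ are morphisms of algebras.
\end{constr}

\begin{prop}
\label{prophcof}
Let $f\colon A\to B$ be a morphism of $\Op$-algebras with the left lifting property against the acyclic fibrations of $\Op$-algebras. Then $f$ is an $h$-cofibration of orthogonal spaces.
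\end{prop}
\begin{proof}
We first show that $p\colon N_f\to B$ is an acyclic fibration. A commutative square from $\partial D^l\to D^l$ to $p(V)^G$ amounts to a map
\[\lambda\colon Y=(\partial D^l\times[0,1])\cup(D^l\times\{1\})\longrightarrow M_f(V)^G\qquad\text{with}\quad h(\lambda(x,t))\geqslant t.\]
A lift amounts to an extension to $D^l\times[0,1]$ satisfying the same inequality. Radial projection from the point $(0,-1)$ is a retraction $r\colon D^l\times[0,1]\to Y$ that does not decrease $t$, so $\lambda r$ is such an extension. Thus $p$ has the right lifting property against $\Is$.

By hypothesis there is now a lift in the square of algebras
\[\begin{tikzcd}
A \arrow[r,"c"] \arrow[d,"f"'] & N_f \arrow[d,"p"]\\
B \arrow[r,"\id"'] \arrow[ur,dashed] & B.
\end{tikzcd}\]
Its adjoint $B\times[0,1]\to M_f$ sends $(f(a),t)$ to $(a,t)$ and $(b,1)$ to $b$. This is the required retraction.
\end{proof}

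\begin{constr}
\label{constrQ}
For $n\geqslant1$, let $T_n\colon\Lcat\to\Lcat$ be the continuous functor
\[T_nV=V\oplus V^{\otimes2}\oplus\dots\oplus V^{\otimes n}.\]
For an orthogonal space $X$, put $QX=\tel_{n\geqslant1}(X\circ T_n)$. We write points of $QX(V)$ as $[x,s]$ with $x\in X(T_nV)$ and $s\in[n,n+1]$, and we define $\iota\colon X\to QX$ by $\iota(x)=[x,1]$.

The images of $T_nV$ and $T_nW$ in $T_n(V\oplus W)$ are orthogonal. The resulting embeddings $T_nV\oplus T_nW\to T_n(V\oplus W)$ make $X\mapsto X\circ T_n$ lax symmetric monoidal, compatibly as $n$ grows. Define $QX\boxtimes QY\to Q(X\boxtimes Y)$ by
\[[x,s]\cdot[y,t]=[x\cdot y,\max(s,t)],\]
where $x$ and $y$ are first moved to the later of their two stages. This respects the identifications in the telescopes. It is associative and symmetric, with unit $[\ast,1]$, and $\iota$ is monoidal. By Lemma~\ref{lemmlax}, $Q$ and $\iota$ lift to $\Alg(\Op)$.
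\end{constr}

\begin{prop}
\label{propQ}
For every orthogonal space $X$, the object $QX$ is fibrant and $\iota\colon X\to QX$ is a global equivalence.
\end{prop}
\begin{proof}
Let $V$ be a nonzero faithful $G$-representation. Then $V\otimes V$ has a trivial summand, so by (R2) every irreducible representation occurs in infinitely many tensor powers of $V$. Hence $T_\bullet V$ is exhaustive. For an embedding $V\to W$, (S3) identifies $QX(V)^G\to QX(W)^G$, up to weak equivalence, with $X\at{T_\bullet V}^G\to X\at{T_\bullet W}^G$. This is a weak equivalence by Lemma~\ref{lemmenlarge}, so $QX$ is fibrant by (M2).

Now let $\U$ be exhaustive for $K$, and put $T_n\U=(T_nU_i)_i$. By (S3) and an interchange of colimits, the second map in
\[X\at\U^K\xrightarrow{\ \iota\ }(QX)\at\U^K\longrightarrow\colim_nX\at{T_n\U}^K\]
is a weak equivalence. The composite is one too, by Lemma~\ref{lemmenlarge} and (S2). So $\iota$ is a global equivalence by Lemma~\ref{lemmtest}.
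\end{proof}

\begin{thm}[Theorem~\ref{intromodel}]
\label{thmmodel}
For every operad $\Op$ in $(\Spc,\boxtimes)$, the weak equivalences and fibrations of $\Op$-algebras belong to a cofibrantly generated model structure on $\Alg(\Op)$. Each of its cofibrations is an $h$-cofibration of orthogonal spaces.
\end{thm}
\begin{proof}
We check the hypotheses of Lemma~\ref{lemmtransfer}. By adjunction, relative $F_\Op\Is$-cell complexes and relative $F_\Op\Js$-cell complexes lift against acyclic fibrations. They are therefore $h$-cofibrations, by Proposition~\ref{prophcof}. The sources of $\Is$ and $\Js$ are small relative to $h$-cofibrations, and the forgetful functor preserves filtered colimits. This gives the smallness hypothesis.

Let $j\colon A\to B$ be a relative $F_\Op\Js$-cell complex, so that $j$ lifts against all fibrations of algebras. As $QA$ is fibrant, there is a morphism of algebras $r\colon B\to QA$ with $rj=\iota_A$. Then $Qj\circ r$ and $\iota_B$ agree after composing with $j$. As $QB$ is fibrant and $\Spc$ is a topological model category, the right vertical morphism in
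\[\begin{tikzcd}[column sep=huge]
A \arrow[r,"\const\circ\iota_B\circ j"] \arrow[d,"j"'] & (QB)^{[0,1]} \arrow[d]\\
B \arrow[r,"{(Qj\circ r,\ \iota_B)}"'] & QB\times QB
\end{tikzcd}\]
is a fibration. A lift is a homotopy from $Qj\circ r$ to $\iota_B$. Thus $r\circ j$ and $Qj\circ r$ are both global equivalences, and so is $j$ by the 2-out-of-6 property.

The model structure therefore exists, and the last claim is Proposition~\ref{prophcof}.
\end{proof}

\subsection{Change of operad}

We call an orthogonal space \emph{elementary} if it is a coproduct of objects $L_{G,V}\times\Delta^l$ with $V$ nonzero and faithful. We first compare the free algebras on elementary objects, and then resolve every algebra by these.

\begin{lemm}
\label{lemmfree}
Let $g\colon\Op\to\Pop$ be a morphism of operads such that each $g_n$ is a $\Sigma_n$-global equivalence. Then $F_\Op X\to F_\Pop X$ is a global equivalence for every elementary $X$.
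\end{lemm}
\begin{proof}
Write $X=\coprod_{s\in S}L_{G_s,V_s}\times\Delta^{l_s}$. For $\mathbf{s}=(s_1,\dots,s_n)\in S^n$ with stabilizer $\Sigma_{\mathbf s}\leqslant\Sigma_n$, put
\[V_{\mathbf s}=\bigoplus_iV_{s_i},\qquad \Delta_{\mathbf s}=\prod_i\Delta^{l_{s_i}},\qquad H_{\mathbf s}=\Big(\prod_iG_{s_i}\Big)\rtimes\Sigma_{\mathbf s}.\]
The group $H_{\mathbf s}$ acts faithfully on $V_{\mathbf s}$, because each $V_{s_i}$ is faithful and nonzero. Distributing the box product over the coproduct gives
\[g_n\boxtimes_{\Sigma_n}X^{\boxtimes n}\cong\coprod_{[\mathbf s]\in S^n/\Sigma_n}(g_n\times\Delta_{\mathbf s})\boxtimes_{H_{\mathbf s}}L_{V_{\mathbf s}},\]
where $H_{\mathbf s}$ acts on $g_n\times\Delta_{\mathbf s}$ through $\Sigma_{\mathbf s}$. For $\alpha\colon K\to H_{\mathbf s}$ with projection $\bar\alpha\colon K\to\Sigma_n$, we have
\[(g_n\times\Delta_{\mathbf s})\at\U^\alpha=g_n\at\U^{\bar\alpha}\times\Sing(\Delta_{\mathbf s}^{\bar\alpha}).\]
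So $g_n\times\Delta_{\mathbf s}$ is an $H_{\mathbf s}$-global equivalence by Lemma~\ref{lemmtest}, and Proposition~\ref{proporbits} applies to each summand.
\end{proof}

\begin{constr}
\label{constrB}
Let $\Lambda$ be the set of triples $(m,G,l)$ with $m\geqslant1$, $G\leqslant O(m)$ and $l\geqslant0$. The functor
\[R\colon\Alg(\Op)\to\Setcat^\Lambda,\qquad (RA)_{m,G,l}=\Sing_l A(\RR^m)^G,\]
has the left adjoint $F_\Op E$, where $ES$ is the elementary orthogonal space
\[ES=\coprod_{(m,G,l)\in\Lambda}S_{m,G,l}\times L_{G,\RR^m}\times\Delta^l.\]
The comonad $F_\Op ER$ gives an augmented simplicial algebra $B_\bullet A\to A$, natural in $A$, with $B_qA=(F_\Op ER)^{q+1}A$.
\end{constr}

\begin{lemm}
\label{lemmresolution}
For any $g\colon\Op\to\Pop$, the simplicial orthogonal spaces underlying $B_\bullet A$ and $g_!B_\bullet A$ are split. The augmentation $|B_\bullet A|\to A$ is a weak equivalence of $\Op$-algebras.
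\end{lemm}
\begin{proof}
Each degeneracy of $B_\bullet A$ has the form $F_\Op E(t)$. Here $t$ is either the unit of the adjunction at an object in the image of $R$, or the result of applying $R$ to a degeneracy. In both cases $t$ has a retraction, so $E(t)$ is the inclusion of a summand. Expanding $(X\amalg X')^{\boxtimes n}$ shows that $F_\Op$ and $F_\Pop$ preserve inclusions of summands on underlying orthogonal spaces. This proves the first claim, since $g_!F_\Op\cong F_\Pop$.

The unit of the adjunction gives $RB_\bullet A\to RA$ an extra degeneracy. So for every $(m,G,l)\in\Lambda$, the simplicial set $[q]\mapsto\Sing_l(B_qA)(\RR^m)^G$ maps by a weak equivalence to the discrete set $\Sing_lA(\RR^m)^G$. Letting $l$ vary, (S2) shows that
\[\diag\Sing(B_\bullet A)(\RR^m)^G\longrightarrow\Sing A(\RR^m)^G\]
is a weak equivalence. By Lemma~\ref{lemmrealize}, $|B_\bullet A|(U)^K\to A(U)^K$ is then a weak equivalence for every nonzero $K$-representation $U$. Now apply Lemma~\ref{lemmtest}.
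\end{proof}

\begin{thm}[Theorem~\ref{introquillen}]
\label{thmquillen}
For a morphism $g\colon\Op\to\Pop$ of operads in $(\Spc,\boxtimes)$, the adjunction $(g_!,g^*)$ is a Quillen equivalence if and only if $g_n$ is a $\Sigma_n$-global equivalence for all $n\geqslant0$.
\end{thm}
\begin{proof}
The functor $g^*$ preserves fibrations, and it preserves and reflects weak equivalences. So $(g_!,g^*)$ is a Quillen adjunction, and it is a Quillen equivalence if and only if $g^*$ induces an equivalence of homotopy categories \cite[Proposition~1.3.13]{Hov}.

Suppose that each $g_n$ is a $\Sigma_n$-global equivalence. Define
\[\Phi\colon\Alg(\Op)\to\Alg(\Pop),\qquad \Phi A=|g_!B_\bullet A|.\]
The augmentation and the unit of $(g_!,g^*)$ give natural morphisms of $\Op$-algebras
\begin{equation}
\label{eqzigzag}
A\longleftarrow|B_\bullet A|\longrightarrow g^*\Phi A.
\end{equation}
The left one is a weak equivalence by Lemma~\ref{lemmresolution}. The right one is the realization of a morphism between split objects, which is a degreewise global equivalence by Lemma~\ref{lemmfree}. It is a weak equivalence by Lemma~\ref{lemmrealize}. In particular, $\Phi$ preserves weak equivalences.

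For a $\Pop$-algebra $C$, the adjoint of the augmentation $B_\bullet g^*C\to g^*C$ realizes to a natural morphism of $\Pop$-algebras $\Phi g^*C\to C$. The composite
\[|B_\bullet g^*C|\longrightarrow g^*\Phi g^*C\longrightarrow g^*C\]
is the augmentation, so $\Phi g^*C\to C$ is a weak equivalence. Together with \eqref{eqzigzag}, this shows that $\Phi$ and $g^*$ induce mutually inverse equivalences of homotopy categories.

Conversely, suppose that $(g_!,g^*)$ is a Quillen equivalence. Since $g^*$ preserves all weak equivalences, the unit is a weak equivalence at every cofibrant algebra. At the cofibrant algebra $F_\Op L_\RR$, the unit is
\[\coprod_{n\geqslant0}g_n\boxtimes_{\Sigma_n}L_{\RR^n}.\]
So every summand is a global equivalence. As $\RR^n$ is a faithful $\Sigma_n$-representation, Proposition~\ref{proporbits} shows that $g_n$ is a $\Sigma_n$-global equivalence.
\end{proof}

\begin{thebibliography}{ERW19}

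\bibitem[Bar23]{Bar} M.~Barrero, \emph{Operads in unstable global homotopy theory}, Algebr. Geom. Topol. 23 (2023); arXiv:2110.01674.

\bibitem[BL26]{BL} E.~Brink and T.~Lenz, \emph{Global $\infty$-categories and global Thom spectra}, arXiv:2608.28504.

\bibitem[BM03]{BM} C.~Berger and I.~Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003), 805--831.

\bibitem[BR14]{BR} A.~J.~Blumberg and E.~Riehl, \emph{Homotopical resolutions associated to deformable adjunctions}, Algebr. Geom. Topol. 14 (2014), 3021--3048.

\bibitem[BtD85]{BtD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Grad. Texts in Math. 98, Springer, 1985.

\bibitem[DI04]{DI} D.~Dugger and D.~C.~Isaksen, \emph{Weak equivalences of simplicial presheaves}, Contemp. Math. 346 (2004), 97--113.

\bibitem[EM06]{EM} A.~D.~Elmendorf and M.~A.~Mandell, \emph{Rings, modules, and algebras in infinite loop space theory}, Adv. Math. 205 (2006), 163--228.

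\bibitem[ERW19]{ERW} J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. 19 (2019), 2099--2150.

\bibitem[Fre09]{Fre} B.~Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem[GJ99]{GJ} P.~G.~Goerss and J.~F.~Jardine, \emph{Simplicial homotopy theory}, Progr. Math. 174, Birkh\"auser, 1999.

\bibitem[Hov99]{Hov} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[Kro07]{Kro} T.~A.~Kro, \emph{Model structure on operads in orthogonal spectra}, Homology Homotopy Appl. 9 (2007); arXiv:math/0703838.

\bibitem[Len22]{Len} T.~Lenz, \emph{Genuine vs.\ na\"ive symmetric monoidal $G$-categories}, arXiv:2203.02277.

\bibitem[May72]{May} J.~P.~May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[PS18]{PS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018), 559--601.

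\bibitem[Qui67]{Qui} D.~G.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem[Sch18]{Sch} S.~Schwede, \emph{Global homotopy theory}, New Math. Monogr. 34, Cambridge Univ. Press, 2018; arXiv:1802.09382.

\bibitem[Sch21]{SchS} S.~Schwede, \emph{Global stable splittings of Stiefel manifolds}, arXiv:2106.02379.

\bibitem[Seg74]{Seg} G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem[Spi01]{Spi} M.~Spitzweck, \emph{Operads, algebras and modules in model categories and motives}, PhD thesis, Universit\"at Bonn, 2001.

\bibitem[SS00]{SchSh} S.~Schwede and B.~E.~Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. 80 (2000), 491--511.

\bibitem[SS12]{SaS} S.~Sagave and C.~Schlichtkrull, \emph{Diagram spaces and symmetric spectra}, Adv. Math. 231 (2012), 2116--2193.

\end{thebibliography}

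\end{document}
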